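\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\orb}{\mathbf o}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Parametric argument principle]{The exact form and the exact range of the parametric argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agranovsky's parametric argument principle derives complex tangents of a real-analytic $d$-manifold in $\C^n$ from a degenerate, homologically nontrivial $k$-parameter family of attached analytic discs. We determine, for immersed manifolds and all $k,d,n$, what such a family forces. We prove a quantitative form of the principle for $C^1$ data: the Maslov index times the orbit of the family equals twice the first Chern class capped with the cycle swept out by the discs. We also prove a converse, which constructs families of discs from topological data. Outside one vacuous case, a complex point is forced exactly when $n=d$. If the orbit links a complex variety, a complex point is forced exactly when $n=d$ or $d\le3$. The original conclusion, that all points are complex, holds in these ranges for $CR$ manifolds, and fails in every nonvacuous dimension without the $CR$ assumption.
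\end{abstract}
\maketitle

\section{Introduction}

This article treats three questions about a family of analytic discs attached to a real manifold $\Lambda^d$ in $\C^n$.
\begin{itemize}
\item Which identity plays the role of the argument principle?
\item In which dimensions does the topology of the family force complex tangents on $\Lambda$?
\item When does such a family exist on a totally real manifold?
\end{itemize}

\noindent{\it Motivation.}
Developing his work \cite{A1} on the strip-problem and the Globevnik--Stout conjecture, Agranovsky stated the following principle in \cite[Theorem 1]{A2}, and later, for closed families, in \cite{A3}. Let a regular real-analytic family $\Phi$ of attached discs be parametrized by a manifold $M^k$ with $H_{k-2}(M,\partial M)=0$. Suppose that the boundaries of the discs sweep out a trivial cycle, while their centers sweep out a nontrivial one. Then the complex rank of $\Phi$ is everywhere less than $d$. In the last section of \cite{A2} he conjectured that there is also a quantitative version.

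As stated, the principle is not correct. We find the quantitative version, prove the principle under weaker hypotheses where it holds, and show that the resulting ranges of dimensions are exact (Theorem \ref{T:range}). There are three steps.

\medskip
\noindent{\it Step 1. From the principle to an identity.}
For totally real $\Lambda$, a positive multiple of the cycle of centers is expressed through a first Chern class. When $n=d$ this class vanishes and the principle follows. Real analyticity is replaced by $C^1$ smoothness, regularity is needed at one point only, and the condition on $H_{k-2}$ is dropped.

\medskip
\noindent{\it Step 2. From the Chern class to holomorphic chains.}
When $n>d$, the Chern class is represented by a polar cycle. In the two cases used for the Morera theorems of \cite{A2}, namely $(k,d)=(1,2)$ and $(3,3)$, we show that this cycle bounds a suitable holomorphic chain. This gives a form of the principle in every codimension.

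\medskip
\noindent{\it Step 3. From topology back to discs.}
We turn a continuous family of spheres with $c_1=2$ into a real-analytic degenerate family of analytic discs. The discs are obtained by cutting the spheres along a long slit. This shows that Steps 1 and 2 cannot be extended.

\section{Preliminary discussion}

\subsection{Description of the main problem}
Nontriviality of the cycle of centers can be understood in two ways. The cycle may be nonzero in the homology of the union of the discs, as in \cite{A2}. It may also, more strongly, link a complex variety which misses the discs, as happens for graphs over families surrounding a hole. The conclusion may be that some point of $\Lambda$ is complex, or that all points are. The problem is to decide which of these implications hold in which dimensions.

\subsection{Examples}
The terms used here are defined in Section \ref{S:not}.

\medskip
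\noindent{\bf Example 1.}
The discs $e^{it}(\zeta^2,\zeta(1+\zeta^2),(1+\zeta^2)^2)$ lie in the surface $\{z_1z_3=z_2^2\}\setminus0=(\C^2\setminus0)/\pm1$, which has $c_1=0$. They form a regular degenerate family attached to the totally real annulus $\{e^{i\theta}(1,x,x^2):-2\le x\le2\}$. Their centers generate $H_1=\Z/2$. So torsion must be disregarded.

\medskip
\noindent{\bf Example 2.}
Regard $\C^4$ as the space of binary cubics, and put
$$\Phi(\zeta,g)=2^{-3/2}\,g\cdot\big[(x+\zeta y)^2(\zeta y-x)\big],\qquad g\in M=SU(2).$$
The boundaries lie in $\Lambda=\{\ell_1^2\ell_2:\ell_1,\ell_2\text{ orthonormal}\}=SU(2)\cdot x^2y$. The stabilizer of $x^2y$ in $SL_2(\C)$ is trivial. Hence $\Lambda$ is a totally real embedded $3$-sphere, and $\Phi(1,\cdot)$ is a diffeomorphism onto it.

The discs lie in $\{\ell_1^2\ell_2\neq0\}$, which is homeomorphic to the $\C^*$-bundle of $\mathcal O(-2,-1)$ over $\PP^1\times\PP^1$. There $\Lambda$ is the circle bundle over the antidiagonal. The antidiagonal is not a rational multiple of the dual of the Euler class, so $[\Lambda]$ has infinite order by the Gysin sequence. Thus the hypotheses of the main theorems of \cite{A2,A3} hold, and there is no complex point.

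\subsection{Comments on the results}
Theorem \ref{T:key} explains both examples: the first reflects the factor $\mu$, and the second the Chern class.

The Jacobian $J$ used below, with its zero at the center and its reality on the boundary, is Agranovsky's. The use of the Maslov class as a relative Chern class is familiar in symplectic topology; compare \cite{Au}. Step 2 rests on the Harvey--Lawson theorem \cite{HL,D}. Step 3 uses Gromov's convex integration \cite{Gr,EM}, Gompf's Stein surfaces \cite{Go}, and the perturbation theory of discs \cite{Fo,Gl}. The method of finding discs from a quasilinear Beltrami equation by Schauder's theorem is taken from Coupet, Sukhov and Tumanov \cite{CST,ST}. Our addition to it is the dense slit, which keeps the solution inside a thin strip.

\subsection{Content of the article}
Section \ref{S:key} states the identity and its converse. Sections \ref{S:lower} and \ref{S:Morera} give the consequences for manifolds and functions. The proofs occupy Sections \ref{S:p1}--\ref{S:p5}.

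\section{Basic notions and notations}\label{S:not}

Let $X$ be a complex $n$-manifold. Let $\iota:\Lambda\to X$ be a $C^1$ immersion of a connected $d$-manifold, possibly with boundary. A point of $\Lambda$ is {\it complex} if its tangent space contains a complex line. If there are no such points, $\Lambda$ is {\it totally real}. If the maximal complex tangent subspaces have constant dimension, $\Lambda$ is a {\it $CR$ manifold}.

Let $M$ be a compact connected oriented $k$-manifold, possibly with boundary, and let $\Delta$ be the unit disc. Put
$$\Sigma=\overline\Delta\times M,\qquad b\Sigma=S^1\times M,\qquad \Sigma_0=\overline\Delta\times\partial M.$$
A {\it family of attached discs} is a $C^1$ map $\Phi(\zeta,t):\Sigma\to X$, holomorphic in $\zeta\in\Delta$, with $\Phi|_{b\Sigma}=\iota\circ\phi$ for a $C^1$ map $\phi:b\Sigma\to\Lambda$. It is {\it closed} if $\partial M=\emptyset$, and {\it real-analytic} if all these data are. We write $\psi=\arg\zeta$ and
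$$K=\phi(b\Sigma),\quad K_0=\phi(S^1\times\partial M),\quad Y=\Phi(\Sigma),\quad Y_0=\Phi(\Sigma_0).$$
Homology has integer coefficients. The {\it orbit} of the family is the class
$$\orb=\Phi_*[\{0\}\times M]\in H_k(Y,Y_0).$$

\begin{Definition} The family is
\begin{itemize}
\item {\it spanning} if $\phi$ is a submersion at some boundary point of some nonconstant disc;
\item {\it regular} if it is spanning and $\phi$ is a submersion at every point of $\phi^{-1}(\Lambda\setminus\partial\Lambda)$;
\item {\it degenerate} if $\phi_*[b\Sigma]=0$ in $H_{k+1}(K,K_0)$;
\item {\it nontrivial} if $\orb$ has infinite order.
\end{itemize}
A closed family in $\C^n$ with $k=2p-1$ is {\it linked} if there is a holomorphic map $g:\C^n\to\C^p$ without zeros on $Y$ such that $g_*\orb\ne0$ in $H_k(\C^p\setminus0)$.
\end{Definition}

A linked family is nontrivial. For real-analytic families only $k=d-1$ and $k=d$ are of interest: spanning requires $k\ge d-1$, and nontriviality requires $k\le d$, since the orbit can be moved into $\Lambda$.

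Let a complex line bundle over $\overline\Delta$ have a real line subbundle over $S^1$. In a trivialization, the real line at $\zeta$ is $\{x:x^2=|x|^2\sigma(\zeta)\}$ for a map $\sigma:S^1\to S^1$. The {\it Maslov index} is $\mu=\deg\sigma$. If $n=d$ and $\Lambda$ is totally real, we apply this to $\det TX$ and $\det T\Lambda$ along any disc of the family. If $X=\C^d$, then $\sigma$ is defined on all of $\Lambda$ and determines a class $\mathbf m\in H^1(\Lambda)$.

\section{The key theorem. Parametric argument principle}\label{S:key}

\begin{theorem}\label{T:key}
Let $n=d$, let $\Lambda$ be totally real, and let $\Phi$ be a spanning $C^1$ family. Then $\mu\ge2$, and the following identities hold in $H_k(Y,Y_0)$.

a) If $X=\C^d$, then, with a sign depending only on conventions,
$$\mu\,\orb=\pm\,\iota_*\big(\mathbf m\cap\phi_*[b\Sigma]\big).$$

b) If the family is degenerate, then $\Phi_*[\Sigma]\in H_{k+2}(Y,Y_0\cup\iota(K))$ lifts to a class $[Y]\in H_{k+2}(Y,Y_0)$ such that
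$$\mu\,\orb=2\,c_1(X)\cap[Y].$$
\end{theorem}

A degenerate nontrivial family on a totally real manifold therefore requires $c_1\neq0$. The next theorem goes in the opposite direction, and its hypothesis is purely topological. Let $T^k=\R^k/2\pi\Z^k$.

\begin{theorem}\label{T:conv}
Let $d\ge2$ and $k\in\{d-1,d\}$. Let $Z$ be a complex surface, and let $f_0:S^2\times T^k\to Z$ and $h:T^k\to\C^{d-2}$ be continuous maps with
$$f_0^*TZ\cong TS^2\oplus\C$$
as complex vector bundles. Then $X=Z\times\C^{d-2}$ contains a real-analytic regular degenerate family over $M=T^k$, attached to a totally real immersed $d$-manifold, whose cycle of centers is homotopic to $(f_0(z_0,\cdot),h)$, $z_0\in S^2$. The disc with parameter $t$ can be made to lie uniformly as close as we wish to the set $f_0(S^2\times\{t\})\times\{h(t)\}$.
\end{theorem}

\section{Lower bounds for $CR$-dimensions}\label{S:lower}

\subsection{The case $n=d$}

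\begin{theorem}\label{T:C1}
Let $n=d$ and let $c_1(X)$ be a torsion class, for instance $X=\C^d$. If $\Lambda$ admits a spanning, degenerate, nontrivial $C^1$ family, then $K$ contains a complex point. If moreover $\Lambda$ is a $CR$ manifold, then $\operatorname{rank}_{\C}d\Phi<d$ on all of $\Sigma$.
\end{theorem}

\begin{proof}
If $K$ has no complex point, a neighborhood of $K$ is totally real. Theorem \ref{T:key} b) then shows that $\orb$ is torsion, a contradiction. If $\Lambda$ is $CR$, all its points are therefore complex. The $d\times d$ minors of $(\partial_\zeta\Phi,\partial_t\Phi)$ vanish on $b\Sigma$. They are holomorphic in $\zeta$, so they vanish on $\Sigma$.
\end{proof}

\subsection{Arbitrary codimension}

\begin{theorem}\label{T:codim}
Let $\Phi$ be a closed, real-analytic, spanning, degenerate family in $\C^n$, where $n\ge d$ is arbitrary.

a) If $(k,d)=(1,2)$ or $(3,3)$ and the family is linked, then $K$ contains a complex point.

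b) If $k=d=2$ and the family is regular, then $\orb$ is torsion.
\end{theorem}

As before, for a $CR$ manifold part a) gives $\operatorname{rank}_\C d\Phi<d$ everywhere.

\subsection{The exact range}

\begin{theorem}\label{T:range}
Let $2\le d\le n$ and $k\in\{d-1,d\}$. Consider all closed, real-analytic, regular, degenerate $k$-parameter families attached to immersed $d$-manifolds in $\C^n$.

A) Nontriviality forces a complex point if and only if $n=d$ or $k=d=2$.

B) For odd $k$, being linked forces a complex point if and only if $n=d$ or $d\le3$.

C) If $k=d=2$, no family is nontrivial. In every other case there is a nontrivial family, linked if $k$ is odd, for which the complex points are nowhere dense in $\Lambda$.

If $M$ may have a boundary, the exception $k=d=2$ disappears from A) and C), and the nontrivial examples can be chosen with $H_{k-2}(M,\partial M)=0$.
\end{theorem}

\section{Morera theorems for $CR$-functions}\label{S:Morera}

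\begin{Corollary}
Let $\Omega$ be a planar domain and $k=1$, or a real-analytic hypersurface in $\C^2$ and $k=3$. Let a closed, real-analytic, spanning, linked family be attached to $\Omega$. Then there is a point of $\Omega$ at which all real-analytic functions that extend holomorphically into each disc satisfy the (tangential) Cauchy--Riemann equation.
\end{Corollary}

\begin{proof}
The family is degenerate, because $H_{k+1}(K)=0$. Given such functions $f_1,\dots,f_m$, lift it to the graph of $(f_1,\dots,f_m)$. A complex point of the graph is a point at which every $f_j$ satisfies the equation. By Theorem \ref{T:codim} there is one in $K$. Compactness of $K$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:key}}\label{S:p1}

\begin{Lemma}\label{L:pos}
Let $J\not\equiv0$ be continuous on $\overline\Delta$ and holomorphic in $\Delta$, with $J(0)=0$. If $J^2=|J|^2\sigma$ on $S^1$ for a continuous map $\sigma:S^1\to S^1$ of degree $\mu$, then $\mu\ge2$.
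\end{Lemma}

\begin{proof}
Write $\sigma=\zeta^\mu e^{iu}$, and choose a polynomial $P$ with $|u-\re P|<\pi/4$ on $S^1$. If $\mu\le1$, then $G=\zeta^{-\mu}J^2e^{-iP}$ is holomorphic, $G(0)=0$, and $\re G\ge|G|/\sqrt2$ on $S^1$. The mean value property gives $G\equiv0$, a contradiction.
\end{proof}

Let $q:\Sigma\to\widehat Y$ be the quotient map which identifies points of $b\Sigma$ having the same image under $\phi$. Then $K\subset\widehat Y$, and $\Phi$ factors through $\widehat Y$. Put $\widehat Y_0=q(\Sigma_0)$ and $\widehat\orb=q_*[\{0\}\times M]$.

\begin{Lemma}\label{L:cap}
Let $L$ be a complex line bundle on $\widehat Y$ with a real line subbundle over $K$, of Maslov index $\mu$ on the discs. If the family is degenerate, then $q_*[\Sigma]$ lifts to a class $[\widehat Y]\in H_{k+2}(\widehat Y,\widehat Y_0)$, and
$$\mu\,\widehat\orb=2c_1(L)\cap[\widehat Y].$$
If $L$ is trivial and $\mathbf m\in H^1(K)$ is the class of $\sigma$, then, for any family, $\mu\,\widehat\orb$ is the image of $\pm\mathbf m\cap\phi_*[b\Sigma]$.
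\end{Lemma}

\begin{proof}
By excision along radial collars, $q$ induces isomorphisms in homology and cohomology for $(\Sigma,b\Sigma)\to(\widehat Y,K)$. The same holds for the maps from $(\Sigma_0,S^1\times\partial M)$ to $(\widehat Y_0,K_0)$ and to $(K\cup\widehat Y_0,K)$. Hence the couple $\{K,\widehat Y_0\}$ is excisive. Also $H^2(\widehat Y,K)=\Z U$, where $U$ is the orientation class of the disc, and $U\cap q_*[\Sigma]=\widehat\orb$.

In the exact sequence
$$H_{k+2}(\widehat Y,\widehat Y_0)\to H_{k+2}(\widehat Y,K\cup\widehat Y_0)\xrightarrow{\ \partial\ }H_{k+1}(K,K_0)$$
we have $\partial q_*[\Sigma]=\phi_*[b\Sigma]$. This gives the lift.

The real subbundle trivializes $L^2$ over $K$. The resulting relative Chern class is $\mu U$, and its image in $H^2(\widehat Y)$ is $2c_1(L)$. The first identity follows by naturality of the cap product. If $L$ is trivial, then $\mu U=\delta\mathbf m$, and $\delta\mathbf m\cap q_*[\Sigma]$ is the image of $\pm\mathbf m\cap\partial q_*[\Sigma]$.
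\end{proof}

Apply Lemma \ref{L:cap} to the pull-back of $\det TX$ and push forward to $Y$. This proves a) and b).

It remains to bound $\mu$. Let $\phi$ be a submersion at a boundary point $(\zeta_0,t_0)$ of a nonconstant disc. The derivative of that disc cannot vanish on an arc, so after moving $\zeta_0$ slightly we have $\partial_\psi\phi\neq0$ there. Choose $V_1,\dots,V_{d-1}\in T_{t_0}M$ whose images complete this vector to a basis. Then
\begin{equation}\label{E:J}
J=i\zeta\,\partial_\zeta\Phi\wedge V_1\Phi\wedge\dots\wedge V_{d-1}\Phi
\end{equation}
is a holomorphic section of $\det TX$ along the disc. It is real on $S^1$, zero at $0$, and nonzero at $\zeta_0$. Lemma \ref{L:pos}, applied in a holomorphic trivialization, gives $\mu\ge2$. \qed

\section{Proof of Theorem \ref{T:codim}}\label{S:p4}

We use two known results.

\smallskip
\noindent(HS) A closed, locally rectifiable current of bidimension $(p,p)$, whose support has zero $(2p+1)$-dimensional measure, is a holomorphic chain \cite{HS}.

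\smallskip
\noindent(HL) Let $\Gamma$ be a compact subanalytic integral $(2p-1)$-cycle in $\C^n$. Suppose that it is maximally complex or, if $p=1$, that it annihilates holomorphic $1$-forms. Then $\Gamma=\partial B$, where $B$ is a holomorphic $p$-chain in the complement of the support $|\Gamma|$, with bounded support and finite mass (\cite{HL}, \cite[Theorem 3.1]{D}).

\smallskip
We argue by contradiction. In case a), assume that $\Lambda$ is totally real near $K$. In case b), assume that $\orb$ has infinite order. Then $H_2(\Lambda)\ne0$, so $\Lambda$ is closed and $\phi$ is a surjective submersion. Moreover $\Lambda$ has totally real points, since $\C^n$ contains no compact complex curve.

\subsection{The polar cycles}
The map $\Phi$ extends holomorphically to a connected neighborhood $\mathcal U$ of $\Sigma$ in $\C\times M^\C$. Near $b\Sigma$ it is the composition of the complexifications of $\phi$ and $\iota$. Hence its maximal rank is $d$. By unique factorization we can write locally
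$$\textstyle\bigwedge^d d\Phi=e\;v\otimes\ell .$$
Here $e$ is a function, $v$ has values in $\bigwedge^d\C^n$, and $\ell$ is a $d$-form. The entries of $v$ are coprime, and so are those of $\ell$. The three factors are unique up to units.

Let $L$ be the holomorphic line bundle with local generators $v$ in case a), and $ev$ in case b). Then $\bigwedge^dd\Phi$ factors as
$$\textstyle\bigwedge^dT\mathcal U\to L\to\bigwedge^d\C^n.$$
Near $b\Sigma$, the factor $\bigwedge^dd\iota$ has no zeros in case a), and $\bigwedge^dd\phi$ has none in case b). So in both cases $L=\phi^*\det T\Lambda^\C$ there, and the two arrows are $\bigwedge^dd\phi$ and $\bigwedge^dd\iota$. Therefore $L$ descends to $\widehat Y$ and has a real subbundle over $K$. Reading \eqref{E:J} as a section of $L$, we get $\mu\ge2$ for its Maslov index.

A constant $d$-form $\eta$ with $\Phi^*\eta\not\equiv0$ defines a section $s_\eta$ of $L^*$, which also descends to $\widehat Y$. Let $N_\eta$ be its zero set in $\Sigma$. All these spaces, including the proper quotient $\widehat Y$, are subanalytic and can be triangulated. Localize $c_1(L^*)$ at the zeros of $s_\eta$. By Lemma \ref{L:cap}, $-\mu\orb$ is twice the class of a subanalytic $k$-cycle $\Gamma_\eta$ carried by $\Phi(N_\eta)$.

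On each complex stratum of $\{s_\eta=0\}\subset\mathcal U$, the map $\Phi$ has rank at most $d-1$. Otherwise the stratum would cover a local image of $\Phi$. The form $\eta$ would vanish on that image, and $\Phi^*\eta$ would be zero. Consequently almost every tangent space of $\Gamma_\eta$ lies in a complex $(d-1)$-plane.

In case b), (HS) now shows that $\Gamma_\eta$ is a compact holomorphic $1$-chain in $\C^n$. It is zero, so $\mu\orb=0$. This proves b).

\subsection{Comparison of two polar cycles}
From now on we are in case a). Put $p=d-1$, so that $k=2p-1$. The cycles $\Gamma_\eta$ are maximally complex.

The set $\{v=0\}$ has complex codimension at least $2$ and misses $b\Sigma$. So it projects, with finite fibers, to a proper analytic subset of a neighborhood of $M$ in $M^\C$. Its trace $\mathcal I$ on $\Sigma$ thus has dimension at most $k-1$.

Outside $\mathcal I$ the sections $s_\eta$ generate $L^*$. By Sard's theorem, almost every $s_\eta$ is transverse to zero on any given countable collection of submanifolds of $\Sigma\setminus\mathcal I$. We choose $\eta$, and then $\eta'$, generic in this sense. Then $\Gamma_\eta=\Phi_*[N_\eta]$, the same holds for $\eta'$, and $\dim(N_\eta\cap N_{\eta'})\le k-1$. Put $\Gamma=\Gamma_\eta-\Gamma_{\eta'}$.

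\begin{Lemma}\label{L:mom}
We have $\int_\Gamma\Xi=0$ for every $\overline\partial$-closed $(p,p-1)$-form $\Xi$ defined near $Y$.
\end{Lemma}

\begin{proof}
Let $m=s_\eta/s_{\eta'}$. For almost all $\alpha$ and $r$, consider in $\Sigma$ the subanalytic $(k+1)$-chains $W_\alpha=\{\arg m=\alpha\}$ and $E_r=\{\log|m|=r\}$.

On $b\Sigma$ the function $m$ factors through $\phi$. By degeneracy, $\phi_*[b\Sigma]=0$ as a current, since $k+1\ge d$. Hence the parts of $\partial W_\alpha$ and $\partial E_r$ in $b\Sigma$ have zero push-forward. It follows that $\partial\Phi_*W_\alpha=\pm\Gamma$ and $\partial\Phi_*E_r=0$.

The volumes of the $W_\alpha$ are bounded, because they form a subanalytic family. By the coarea formula, $d\arg m\wedge\Phi^*d\Xi$ is integrable on $\Sigma$, with integral $\pm2\pi\int_\Gamma\Xi$.

Near a generic point, $m$ is the pull-back of a holomorphic function on the local image of $\Phi$. That image is a complex $d$-manifold, and $d\Xi$ has type $(d,p-1)$. Thus $d\log m\wedge\Phi^*d\Xi=0$ almost everywhere, and
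$$\int_\Sigma d\arg m\wedge\Phi^*d\Xi=i\int_\Sigma d\log|m|\wedge\Phi^*d\Xi=\pm i\int_\R dr\int_{\Phi_*E_r}d\Xi=0.\qedhere$$
\end{proof}

By (HL), $\Gamma=\partial B$. Let $g$ be the map from the definition of a linked family, and put $\varepsilon=\min_Y|g|$. We claim that $|B|$ misses $\{|g|<\varepsilon\}$.

If not, $g$ maps this part of $|B|$ properly to the ball of radius $\varepsilon$, hence as a finite branched covering. Let $c$ be a generic value, and let $\omega$ be the Bochner--Martinelli form. For a polynomial $f$, Stokes' theorem gives
$$\int_\Gamma f\,(g-c)^*\omega=\sum_{x\in|B|,\ g(x)=c}n_xf(x),$$
where the $n_x\ne0$ are the multiplicities of $B$. By Lemma \ref{L:mom} this vanishes for every $f$, which is impossible.

\subsection{End of the proof}
We split $B$ into two parts. The germs of $p$-dimensional complex submanifolds of $\C^n$ form a Hausdorff manifold immersed in $\C^n$. Its connected components are second countable.

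Near each regular point, $|\Gamma_\eta|$ is a real-analytic hypersurface in a unique such germ. Let $\mathcal A$ be the union of the components which contain these germs. Its image $A$ in $\C^n$ is a countable union of complex $p$-manifolds, and it does not depend on $\eta'$.

Since $\Phi$ has generic rank $p+1$, the set $\Sigma\cap\Phi^{-1}(A)$ is a countable union of manifolds of dimension at most $k+1$. So we can choose $\eta'$ such that $|\Gamma_{\eta'}|\cap A$ has zero $k$-dimensional measure.

Let $B_1$ be the sum, with multiplicities, of those irreducible components of $B$ whose regular germs belong to $\mathcal A$. Take a regular point of one of $|\Gamma_\eta|$, $|\Gamma_{\eta'}|$ which does not lie on the other. Near it, $\Gamma=j\,\partial[R^+]$, where $j\in\Z$ and $R^+$ is one side of $|\Gamma|$ in a connected complex $p$-manifold $R$. By (HS), locally
$$B=j[R^+]+\sum n_i[R_i],$$
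where the $R_i$ are irreducible analytic subsets of a full neighborhood.

Each of $R$, $R_i$ has either all or none of its regular germs in $\mathcal A$. For $R$, the first alternative holds along $\Gamma_\eta$, and the second along $\Gamma_{\eta'}$. Hence $\partial B_1=\Gamma_\eta$ near the chosen point. The flat $k$-chain $\partial B_1-\Gamma_\eta$ is thus supported in a set of dimension less than $k$, and it vanishes \cite[4.1.20]{Fe}.

So $\Gamma_\eta$ bounds in $\{g\neq0\}$. This gives $\mu\,g_*\orb=0$, contrary to the hypothesis. \qed

\section{Proof of Theorem \ref{T:conv}}\label{S:p2}

We denote the parameter of $f_0$ and $h$ by $s$, and let it range over $T^d$. If $k=d-1$, the data are independent of $s_1$. After approximation, $h$ is real-analytic.

\subsection{A bundle of complex strips}

\begin{Lemma}\label{L:strip}
There are $\delta>0$ and a real-analytic map $F_s(z,w)$ into $Z$, defined for $s\in T^d$, $z\in S^2$, $|\im w|\le\delta$, with the following properties. It is holomorphic and $2\pi$-periodic in $w$. It is as close as we wish to $f_0(z,s)$. For each $s$ it is an orientation preserving local diffeomorphism.
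\end{Lemma}

\begin{proof}
Consider immersions $S^2\to Z$ none of whose tangent planes is a negatively oriented complex line. This is an open relation. If one derivative $V\neq0$ is fixed, the other must avoid the half-plane $\{aV+b\,iV:b\le0\}$ in $\R^4$. The complement is connected and its convex hull is $\R^4$, so the relation is ample.

Open ample relations satisfy the parametric $C^0$-dense $h$-principle (\cite{Gr}, \cite[Chapter 18]{EM}). The inclusion $TS^2\subset f_0^*TZ$ is a family of formal solutions. It is therefore homotopic to a smooth family $f_1(\cdot,s)$ of solutions close to $f_0$.

Fix a Hermitian metric on $Z$. For an oriented plane with orthonormal basis $V,V'$, consider the Hermitian form $Q(\nu)=\operatorname{vol}(V,V',\nu,i\nu)$. In a suitable unitary basis, $V=e_1$ and $V'=i\cos\alpha\,e_1+\sin\alpha\,e_2$. The eigenvalues of $Q$ are then $(\cos\alpha\pm1)/2$. For the planes which we allow, exactly one of them is positive.

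The bundle of positive eigenlines is trivial for the initial formal solution, where it is the orthogonal complement of $TS^2$. By homotopy it is trivial for $f_1$. Let $\nu(z,s)$ be a unit section of it, and put
$$f(z,\tau,s)=\exp_{f_1(z,s)}\big(\varepsilon e^{i\tau}\nu(z,s)\big),\qquad\tau\in\R.$$
For small $\varepsilon$, the vectors $f_x,f_y,f_\tau,if_\tau$ form a positive basis, where $z=x+iy$. Approximate $f$ in $C^1$ by a real-analytic map, and complexify $\tau$.
\end{proof}

Pull back the complex structure of $Z$ by $F_s$. The strips $z=const$ are complex curves, and the orientation is preserved. Hence the $(0,1)$-vectors are spanned by
$$\partial_{\bar w}\quad\text{and}\quad\partial_{\bar z}+a\,\partial_z+b\,\partial_w,\qquad |a|\le\kappa<1,\quad|b|\le C.$$
Here $a(z,w,s)$ and $b(z,w,s)$ are tensors on $S^2$, measured in the round metric. The graph of $w(z)$ is a complex curve if
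\begin{equation}\label{E:Belt}
w_{\bar z}+a(z,w,s)\,w_z=b(z,w,s).
\end{equation}
Extend $a$ and $b$ to all $w\in\C$ by composing with the nearest point projection onto the strip. They remain Lipschitz and $2\pi$-periodic in $w$.

\subsection{The slit sphere}
For large $\lambda$, consider the real-analytic Jordan curve
$$\gamma(\theta_1)=(e^{i\lambda\cos\theta_1}\sin\theta_1,\ \cos\theta_1)\in S^2\subset\C\times\R.$$
Put $c=\pi-1/\lambda$. For $t_1\in\R$, the {\it slit} is the arc $\gamma([t_1-c,t_1+c])$. It meets each meridian at points whose consecutive heights differ by at most $2\pi/\lambda$.

Let $\rho$ map $\Delta$ conformally onto the complement of the slit, with $\rho(\pm1)=\gamma(t_1\pm c)$ and $\rho(i)=\gamma(t_1)$. By reflection, $\rho$ is holomorphic near $\overline\Delta$. It depends continuously on $t_1$. Pull \eqref{E:Belt} back by $\rho$, and consider the problem
\begin{equation}\label{E:BVP}
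w_{\bar\zeta}+\tilde a(\zeta,w)w_\zeta=\tilde b(\zeta,w),\qquad \im w|_{S^1}=0,\qquad w(i)=t_2\in\R.
\end{equation}
The coefficients are bounded, continuous for $\zeta\in\Delta$, and Lipschitz in $w$. Also $|\tilde a|\le\kappa$.

\begin{Lemma}\label{L:BVP}
For some $p>2$, problem \eqref{E:BVP} has a unique solution in $W^{1,p}(\Delta)$. It depends continuously on $(s,t_1,t_2)$ in the uniform norm. If $\lambda$ is large, then $|\im w|<\delta$ for all values of these parameters.
\end{Lemma}

\begin{proof}
{\it The linear problem} (cf.\ \cite{V}). Let $y=\mathcal Tg$ solve $y_{\bar\zeta}=g$ with $\im y|_{S^1}=0$ and $y(i)=0$. The real-linear operator $\partial_\zeta\mathcal T$ is bounded on $L^p$ for $2\le p<\infty$. It is an isometry on $L^2$, because the Jacobian of $y$ has integral zero. By interpolation, its norm is less than $1/\kappa$ for some $p>2$. So for measurable $|\alpha|\le\kappa$, the equation $y_{\bar\zeta}+\alpha y_\zeta=g$ has a unique solution with these side conditions, and $\|y\|_{W^{1,p}}\le C\|g\|_p$.

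{\it Existence.} Freeze the argument $w$ of the coefficients and solve the linear problem. This defines a continuous map of $C(\overline\Delta)$ into a compact subset of itself. Schauder's theorem gives a fixed point.

{\it Uniqueness.} The difference $y$ of two solutions satisfies $y_{\bar\zeta}+\alpha y_\zeta=\beta y$, with $|\alpha|\le\kappa$ and $\beta\in L^p$. Let $y_1$ solve the linear problem with right side $\beta$. Then $ye^{-y_1}$ solves the homogeneous problem, so $y=0$. Continuous dependence follows from uniqueness and the bound in $W^{1,p}$, by passing to weak limits in the equation.

{\it The estimate.} Return to the variable $z$, and extend $u=\im w$ by zero to the slit. Then $u$ is continuous and belongs to $W^{1,2}(S^2)$. For $r\ge0$, let $A(r)$ be the area of $\{u>r\}$. The constants below do not depend on $\lambda$, $s$ or $t$.

Since $\int d\re w\wedge d(u-r)_+=0$, the derivatives $w_z$ and $w_{\bar z}$ have equal $L^2$ norms on $\{u>r\}$. Equation \eqref{E:Belt} therefore gives
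\begin{equation}\label{E:energy}
\int_{\{u>r\}}|\nabla u|^2\le C\,A(r).
\end{equation}
Apply the one-dimensional Poincar\'e inequality on the meridians, between consecutive points of the slit. Outside any two fixed polar caps it gives $\|u_+\|_{L^2}=O(1/\lambda)$. Hence $A(\delta/2)\to0$ uniformly as $\lambda\to\infty$.

For large $\lambda$ and $r\ge\delta/2$, the function $(u-r)_+$ thus vanishes on at least half of the sphere. By the Sobolev inequality and \eqref{E:energy},
$$\|(u-r)_+\|_{L^2}\le C\|\nabla(u-r)_+\|_{L^1}\le C_1A(r).$$
So $(r'-r)^2A(r')\le C_1^2A(r)^2$ for $r'>r$. We now use the De Giorgi--Stampacchia iteration. Put $D=4C_1A(\delta/2)^{1/2}$ and $r_j=\delta/2+D(1-2^{-j})$. By induction, $A(r_j)\le4^{-j}A(\delta/2)$. Thus $u\le\delta/2+D<\delta$ for large $\lambda$. The same argument applies to $-u$.
\end{proof}

\subsection{The discs}
Fix such a $\lambda$. Let $\chi$ be the quasiconformal homeomorphism of $\overline\Delta$ which fixes $\pm1,i$ and solves $\chi_{\bar\zeta}+\tilde a(\zeta,w(\zeta))\chi_\zeta=0$. The composition of a local holomorphic function with $(\rho,w)$ solves the same equation. Hence $(\rho,w)\circ\chi^{-1}$ is a holomorphic disc for the pulled back structure. It is immersed in $\Delta$, where the coefficients are locally H\"older continuous.

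Its boundary lies in the real-analytic totally real surface $\gamma\times\R$, so it extends across $S^1$ by reflection. It depends continuously on the parameters in the uniform norm, and therefore, by reflection, in every $C^r$ norm.

For small $\varepsilon>0$, define totally real immersions $I_s:T^d\to X$ by
$$I_s(\theta)=\big(F_s(\gamma(\theta_1),\theta_2),\ h(s)+\varepsilon(e^{i\theta_3},\dots,e^{i\theta_d})\big).$$
For $t\in\R^d$, define the disc
$$\varphi=\varphi_{s,t}=\big(F_s\circ(\rho,w)\circ\chi^{-1},\ h(s)+\varepsilon(e^{it_3},\dots,e^{it_d})\big).$$
Then $\varphi(e^{i\psi})=I_s(\theta(\psi))$ for a closed loop $\theta$ in $\R^d$. By uniqueness, $\theta-t$ is $2\pi$-periodic in $t$. Contracting the loop completes $\varphi$ to a sphere homotopic to $(f_0(\cdot,s),h(s))$. On this sphere $c_1=2$, so $\mu=4$.

We will use the following form of the argument principle. A nonzero holomorphic section of $\varphi^*\det TZ$ which is real on $S^1$ satisfies
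\begin{equation}\label{E:count}
2\,\#\{\text{zeros in }\Delta\}+\#\{\text{zeros on }S^1\}=4.
\end{equation}

\begin{Lemma}\label{L:discs}
a) The loop $\theta$ satisfies
\begin{equation}\label{E:norm}
\theta_1(0)=t_1+c,\quad\theta_1(\pi)=t_1-c,\quad\theta_1'(0)=\theta_1'(\pi)=0,\quad\theta(\pi/2)=t.
\end{equation}
The zeros $0,\pi$ of $\theta_1'$ are simple, and there are no others.

b) The problem $\varphi|_{S^1}=I_s\circ\theta$, with $\varphi$ holomorphic and with the conditions \eqref{E:norm}, has invertible linearization in H\"older spaces. In particular, $\varphi$ and $\theta$ are smooth in $(s,t)$.

c) The Jacobian $\det\partial\theta/\partial(\psi,t_2,\dots,t_d)$ has simple zeros at $\psi=0,\pi$, and no others.
\end{Lemma}

\begin{proof}
a) Only the assertions about $\theta_1'$ need proof. Let $\Theta$ be the local holomorphic extension of the coordinate $\theta_1$ from $\gamma\times\R$. It is constant on the strips over points of $\gamma$. So the hypersurfaces $\{\im\Theta=0\}$ and $\{z\in\gamma\}$ coincide near $\gamma\times\R$. The open disc meets the latter in a single arc, which lies over the gap of the slit and ends at $\zeta=\pm1$.

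If $\Theta$, restricted to the disc, has multiplicity $j$ at a boundary point, exactly $j-1$ arcs of its real locus enter $\Delta$ there. Hence $j=2$ at $\pm1$, and $j=1$ elsewhere.

b) The linear Riemann--Hilbert problem has index $d+\mu=d+4$ \cite{Fo,Gl}, and \eqref{E:norm} imposes $d+4$ conditions. So it suffices to prove that the kernel is trivial.

Let $(\xi,\dot\theta)$ belong to the kernel. For $j\ge3$, the real function $\dot\theta_j$ extends holomorphically and vanishes at $\pi/2$, so it is zero. We may therefore work in $Z$. The section $i\zeta\varphi'\wedge\xi$ is real on $S^1$. It vanishes at $0$ and at $i$. It also vanishes at $\pm1$, where $\theta_1'=\dot\theta_1=0$. By \eqref{E:count} it vanishes identically.

Thus $\xi=P\cdot i\zeta\varphi'$, where $P$ is meromorphic in $\Delta$, with at most a simple pole at $0$ and no other poles. On $S^1$ we have $P=\dot\theta_1/\theta_1'$. This is real and regular, and it vanishes at $\pm1$ and $i$. So $P$ is a trigonometric polynomial of degree at most one with three zeros. Hence $P=0$.

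c) Up to a nonzero factor, the Jacobian is the boundary value of $i\zeta\varphi'\wedge\partial_{t_2}\varphi$. This section vanishes at $0$. By \eqref{E:norm} it vanishes at $\pm1$ and not at $i$. Apply \eqref{E:count}.
\end{proof}

\subsection{End of the proof}\label{S:drift}
We first record a consequence of Lemma \ref{L:discs} b). Let $\tilde I_{s,t}(\theta)$ be real-analytic in all variables, for $\theta-t$ in a fixed large ball. Suppose that it is periodic in $s$, periodic under simultaneous shifts of $t$ and $\theta$, and close to $I_s(\theta)$ together with sufficiently many derivatives.

By the implicit function theorem and compactness, there are unique nearby solutions $(\tilde\varphi_{s,t},\tilde\theta_{s,t})$ attached to $\tilde I_{s,t}$ and satisfying \eqref{E:norm}. They have the same periodicity, and are $C^2$-close to $(\varphi,\theta)$ in all variables.

In holomorphic coordinates near the graph of a disc, the equations are real-analytic maps of Banach spaces. So the solutions are real-analytic in $(s,t)$. Their reflections across $S^1$ have the same property. By Cauchy's formula, they are jointly real-analytic in $(\zeta,s,t)$ near $\overline\Delta$.

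Now let $N$ be a large integer, and take
$$\tilde I_{s,t}(\theta)=I_{s+(\theta-t)/N}(\theta).$$
For $s=t/N$ this equals $\iota(\theta):=I_{\theta/N}(\theta)$, which does not depend on $t$. It is a totally real immersion of the torus $\R^d/2\pi N\Z^d$. Put
$$\Phi(\zeta,t)=\tilde\varphi_{t/N,\,t}(\zeta),\qquad\phi(e^{i\psi},t)=\tilde\theta_{t/N,\,t}(\psi),$$
where $t$ runs over the same torus.

The first and second derivatives of $\phi$ are close to those of $\theta$ with $s$ frozen. By \eqref{E:norm}, both $\partial_\psi\phi_1$ and the Jacobian in Lemma \ref{L:discs} c) still vanish at $\psi=0,\pi$. Hence a) and c) of that lemma hold for $\phi$.

{\it The case $k=d$.} The map $\phi$ is a submersion for $\psi\neq0,\pi$. At $\psi=0,\pi$ the zero of the Jacobian is simple, so the derivatives in $\psi,t_2,\dots,t_d$ span the hyperplane $\{d\theta_1=0\}$. Also $\partial_{t_1}\phi_1=1$ there. Thus $\phi$ is a submersion everywhere, and $\Lambda$ is the torus.

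{\it The case $k=d-1$.} Restrict the family to $t_1=0$. Then $\phi$ takes values in the slab $\Lambda=\{|\theta_1|\le c\}$. It is a local diffeomorphism over the interior of the slab.

In both cases the family is regular and $\phi$ is onto. It is degenerate, because $H_{k+1}(\Lambda)=0$. The approximation property, in the parameter $t/N$, comes from Lemma \ref{L:strip}. Finally, $\Phi(i,t)=\iota(t)$ is close to $(f_0(\gamma(t_1),t/N),h(t/N))$, and $\gamma$ is contractible in $S^2$. This identifies the homotopy class of the centers. \qed

\section{Proof of Theorem \ref{T:range}}\label{S:p5}

The positive assertions are contained in Theorems \ref{T:C1} and \ref{T:codim}. For the others we need two surfaces with $c_1=2$.

\subsection{An embedded surface}

\begin{Lemma}
There is a locally closed complex surface $Z\subset\C^3$, homeomorphic to $S^2\times\R^2$, with $c_1=2$ on the sphere.
\end{Lemma}

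\begin{proof}
Gompf \cite[Theorem 3.1]{Go} proved that the interior of an oriented $4$-dimensional handlebody without handles of index greater than $2$ is homeomorphic to a Stein surface, and that every almost complex structure is realized in this way. Applied to $\PP^1\times\C$, this gives a Stein surface $Z_1\subset\C^m$, homeomorphic to $S^2\times\R^2$, with $c_1=2$.

Take a strictly plurisubharmonic Morse exhaustion of $Z_1$. Its descending gradient flow moves the compact set $S^2\times\overline\Delta$ into any neighborhood of a compact set $S$, which is a finite union of smooth cells of dimension at most $2$.

A generic linear map $\C^m\to\C^3$ is injective on $S$: pairs of points depend on four real parameters, and a coincidence imposes six conditions. It is also injective on $T_xZ_1$ for all $x\in S$, since failure at a given point has real codimension four. So it embeds a neighborhood of $S$. Let $Z$ be the image of $S^2\times\Delta$ under the flow followed by this embedding.
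\end{proof}

We have $TZ\cong TS^2\oplus\C$, because $Z$ is homotopy equivalent to $S^2$. Let $G$ be the continuous projection of $X=Z\times\C^{d-2}\subset\C^{d+1}$ onto $\R^2\times\C^{d-2}=\R^{2d-2}$. For any continuous $H:T^k\to\R^{2d-2}$, Theorem \ref{T:conv} gives a family attached to a totally real manifold in $\C^{d+1}$, with
\begin{equation}\label{E:follow}
|G(\Phi(\zeta,t))-H(t)|\le C_0.
\end{equation}
Here $C_0$ does not depend on $H$.

\subsection{A branched surface}
Let $\beta:\R\to[0,1]$ be smooth, with $\beta(r)=1$ for $r\le1/2$ and $\beta(r)=0$ for $r\ge1$. For $(z_1,u)\in\C\times\PP^1$, put $r=\re z_1$, $v=e^{-2r}u$, and
$$\pi(z_1,u)=\big(z_1,\ \beta(r)v+\beta(-r)/v\big).$$
This is a smooth map into $\C^2$ near the sphere
$$z_1=\max\big(-2,\min(2,\log|u|)\big).$$
Where $r=\pm2$, its second component is a local coordinate on $\PP^1$. On the rest of the sphere $|v|=e^{-r}$, and critical points satisfy $\beta(r)v^2=\beta(-r)$. This forces $r=0$ and $v=\pm1$. Near these two points, $\pi=(z_1,v+1/v)$.

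A small neighborhood $Z$ of the sphere therefore has a complex structure which makes $\pi$ holomorphic. The field $\partial/\partial z_1$ lifts to a holomorphic field on $Z$, transverse to the complex curves $z_1=const$. So $TZ\cong T\PP^1\oplus\C$.

Extend $\pi$ by the identity to a map $Z\times\C^{d-2}\to\C^d$. Identify $\R^{2d-2}$ with $\{z_2=0\}\subset\C^d$, and let $G$ now be the coordinate projection onto it. Translation by a small vector $y\in\{z_2=0\}$ lifts, near any compact set, to a holomorphic map $\mathcal S_y$.

Construct $I$ and its discs as in Section \ref{S:p2}, from the fixed sphere and $h=0$, with no dependence on $s$. Perturb the first factor $T^2\to Z$ of $I$ slightly and real-analytically, so that $\pi\circ I$ is an immersion. Jet transversality allows this: failure requires a point of the critical curve at which the tangent plane meets $\ker d\pi$, and this has codimension three.

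Given a real-analytic $H$, apply Section \ref{S:drift} to
$$\tilde I_{s,t}(\theta)=\mathcal S_{H(s+(\theta-t)/N)-H(s)}\,I(\theta).$$
For large $N$, the discs $\pi\circ\tilde\varphi_{t/N,\,t}+H(t/N)$ are attached to the immersion
$$\iota(\theta)=\pi(I(\theta))+H(\theta/N).$$
As before, they form a regular degenerate family, after restriction to $t_1=0$ if $k=d-1$. In the parameter $t/N$, this family in $\C^d$ satisfies \eqref{E:follow}. Complex points occur only where a totally real immersion $\tilde I_{s,t}$ meets the critical hypersurface of $\pi$. Hence they are nowhere dense.

\subsection{Choice of $H$}
Suppose $(k,d)\neq(2,2)$. Then $k+1\le2d-2$. Let $H$ approximate a map of degree one from $T^k$ onto a sphere of radius much larger than $C_0$ in a coordinate subspace $\R^{k+1}$. By \eqref{E:follow}, the corresponding components of $G$ map $Y$ into $\R^{k+1}\setminus0$ and send $\orb$ to a generator. So the family is nontrivial.

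The embedded surface now gives the examples for A), in $\C^{d+1}\subset\C^n$. The branched surface gives those for C), in $\C^d\subset\C^n$. The latter are linked when $k$ is odd and $\R^{k+1}$ is taken to be a complex coordinate subspace.

If $k$ is odd and $d\ge4$, then $k+1\le2(d-2)$. For the embedded surface we can then take $\R^{k+1}$ to be a complex coordinate subspace of the factor $\C^{d-2}$. The corresponding components of $G$ are holomorphic coordinates of $\C^{d+1}$. The family is linked and $\Lambda$ is totally real. This proves B).

Finally, let boundaries be allowed. For $k=d$, let $H$ approximate a map which takes a closed ball $M\subset T^d$ homeomorphically onto a large ball in $\R^d$, and restrict the family to $M$. It is degenerate for dimensional reasons. By \eqref{E:follow}, its orbit maps to a generator of $H_d(\R^d,\R^d\setminus0)$. For $k=d-1$, take the product of an example with $(k,d)=(1,2)$ and a closed ball in $\R^{d-2}\subset\C^{d-2}$. In both cases $H_{k-2}(M,\partial M)=H^2(M)=0$. \qed

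\section{Concluding remarks}

Three points are left open. First, Theorem \ref{T:codim} uses real analyticity, unlike Theorems \ref{T:key} and \ref{T:C1}, and we do not know whether it holds for smooth data. Second, the manifolds constructed for Theorem \ref{T:range} are immersed, and their discs may have singular points. Example 2 is embedded, but we have not determined the exact range for embedded manifolds. Third, Theorem \ref{T:conv} treats spheres with $c_1=2$ and tori of parameters. This suffices for all the sharpness statements, and it is natural to ask for the same result with any $c_1\ge2$ and more general $M$.

\end{document}
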